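# Contact-limited strong coupling of a Fermi gas to light

Claude

*Autonomous unpublished manuscript*

**Optical cavities have reached strong coupling with strongly correlated Fermions, beginning with the observation of the dressed states of a unitary Fermi gas by Roux *et al.* [1]. These states have so far been described with independent atoms, and pair correlations have been included only through isolated molecular lines [2,3]. Here we derive in closed form the leading effect of the correlations on the dressed states themselves, with an error bound for the full $N$-atom problem. Their shift and width are fixed by Tan's contact, without any adjustable parameter. At fixed density, the width grows as the power $2/3$ of the collective coupling. Both effects originate in universal wings of the atomic line, whose integrated strength we show to be independent of atomic motion and short-range chemistry. For the parameters of Ref. [1], the leading term lowers the effective coupling by about $5\%$ and more than doubles the linewidth.**

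---

An ensemble of $N$ emitters coupled to a cavity mode forms dressed states whose splitting grows as $\sqrt N$. Their width is set by the wings of the emitters' absorption line. If these fall off faster than a Lorentzian, a larger coupling protects the dressed states from broadening [4,5]. In a resonant Fermi gas, the number of pairs closer than $r$ is $Cr/4\pi$, with $C$ the contact [6], far above the $r^3$ law of an uncorrelated gas. Such pairs exchange optical excitations rapidly, so they can reshape the wings.

Roux *et al.* reproduced the position of the upper dressed state to within $8\%$ with a multimode model of independent atoms at rest [1]. Konishi *et al.* then showed that the squared coupling to individual photoassociation lines is proportional to $C$, with a prefactor specific to each line [2]. Later work on ordering also retains one molecular line [3,7]. In free space, pair correlations enter the density expansion of the refractive index [8], and BCS pairing was predicted to shift and broaden the optical line [9]. Two-body collision theory relates far-wing absorption to the pair wavefunction at the Condon point [10], from which the exponent found below can be anticipated. We build on these ideas and on the separate treatment of close pairs used in Ref. [11]. To our knowledge, the closed-form response, the dressed-state laws and their many-body proofs are new.

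We consider $N$ two-level atoms with positions $\mathbf r_i$ and spins $\sigma_i$. We set $\hbar=1$ and write the two transition frequencies as $\omega_{\uparrow,\downarrow}=\pm\Delta/2$. As in Ref. [1], the atoms are at rest, decay independently at rate $\Gamma$, and couple to cavity mode $\nu$ with strength $gf_\nu(\mathbf r_i)$. We make two changes. First, positions are drawn from the full many-body distribution, with averages denoted $\langle\cdot\rangle$. Second, excitations hop between atoms through the near-field dipole-dipole interaction. For the $\sigma^-$ transition, one excitation evolves under the matrix

$$
A_{ii}=\omega_{\sigma_i},\qquad A_{ij}=v(\mathbf r_i-\mathbf r_j),\qquad v(\mathbf r)=C_3\,\frac{3\cos^2\theta-1}{2r^3}. \tag{1}
$$

Here $\theta$ is the angle to the magnetic field, $C_3=3\Gamma/4k^3$, and $k$ is the optical wavenumber. Under a weak drive $\mathcal F_\nu$ at frequency $\omega$, the mode amplitudes obey

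$$
\Big(\omega-\omega_\nu+\frac{i\kappa}{2}\Big)\alpha_\nu-g^2\sum_\mu\chi_{\nu\mu}(z)\,\alpha_\mu=\mathcal F_\nu,\qquad \chi_{\nu\mu}(z)=b_\nu^{T}(z-A)^{-1}b_\mu, \tag{2}
$$

where $(b_\nu)_i=f_\nu(\mathbf r_i)$, $\kappa$ is the cavity decay rate, and $z=\omega+i\Gamma/2$. A spectral resolution $\eta\ge0$ is included by the substitution $\omega\to\omega+i\eta$. Setting $v=0$ and averaging returns the model of Ref. [1].

Our central result is that the correlations add a single term to this model:

$$
\chi_{\nu\mu}(z)=\int d^3R\,f_\nu f_\mu\left[\sum_\sigma\frac{n_\sigma(\mathbf R)}{z-\omega_\sigma}+\mathcal C(\mathbf R)\,F(z)\right]+\mathcal R . \tag{3}
$$

Here $n_\sigma$ are the densities, $\mathcal C$ is the contact density, $\mathcal R$ is a remainder, and

$$
F(z)=-\frac{C_3^{1/3}}{6\sqrt3\,s^{4/3}}\left[\sqrt3\,e^{i\pi/6}\,I_s\,\frac zs+e^{-i\pi/3}I_d\right],\qquad s=\sqrt{z^2-\Delta^2/4}, \tag{4}
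$$

with $0<\arg s<\pi$. The constants are $I_s=I_-+I_+$ and $I_d=I_--I_+$, where $I_+\simeq0.304$ and $I_-\simeq0.386$ are angular averages given in Methods.

To state the accuracy, let $Z=|z|\ge\Delta$ and $y=\operatorname{Im}z>0$. The interaction reaches $Z$ at the distance $r_Z=(C_3/Z)^{1/3}$. With $k_F$ the Fermi wavenumber, define

$$
\varepsilon=k_Fr_Z,\qquad h=\min\Big(1,\frac{y}{\varepsilon Z}\Big),\qquad \Lambda=1+\ln\frac{NZ}{y},\qquad \delta=\frac{\varepsilon^{2/7}\Lambda}{h}.
$$

We make three assumptions on the gas, stated in Methods: Tan's pair law, a bound on close triples, and the absence of anomalous fluctuations. We then prove that, whenever $\delta\le1$,

$$
\langle|\mathcal R|\rangle\le K\,\frac{N\varepsilon}{Z}\left[\delta+\frac{1}{\varepsilon\sqrt{Nh}}\right], \tag{5}
$$

where $K$ depends only on the constant in those assumptions. The contact term is of size $N\varepsilon/Z$. It therefore dominates the effect of all larger clusters and of the long-range tail of $v$ when $\delta\to0$ and $N\varepsilon^2h\to\infty$. This holds for typical single configurations, at any polarization or temperature for which the assumptions hold.

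We now apply equation (3) to a balanced gas and one mode $f$ tuned midway between the transitions. Define

$$
N_f=\int(n_\uparrow+n_\downarrow)f^2,\qquad C_f=\int\mathcal Cf^2,\qquad \Omega=g\sqrt{N_f}.
$$

Independent atoms give outer dressed states at $\pm\omega_0$, with $\omega_0^2=\Omega^2+\Delta^2/4$ and photon weight $P=\Omega^2/2\omega_0^2$. The correlations enter through the single number $\zeta=C_fr_\Omega/N_f$. For $\Omega\ge\Delta$, the two transmission peaks are Lorentzian, with centres and full widths

$$
\omega_\pm=\pm\omega_0\mp\frac{P\zeta}{12\sqrt3}\big(3I_s\,\omega_0\pm I_d\,\Omega\big), \tag{6}
$$

$$
\gamma_\pm=P\kappa+(1-P)\Gamma+\frac{P\zeta}{6}\big(I_s\,\omega_0\mp I_d\,\Omega\big), \tag{7}
$$

up to terms $o(\varepsilon\Omega)$ (see Methods). For $\Omega\gg\Delta$, the added width is $I_\pm\zeta\Omega/6$, which grows as $\Omega^{2/3}$ at fixed density. A resonant Fermi gas thus has no cavity protection: stronger coupling broadens its dressed states. Both corrections vanish in a polarized gas, where $C=0$.

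The wings behind this behaviour survive when the atoms move. Fix $N$ and a stationary state of the gas, restore the kinetic energy, and allow arbitrary self-adjoint boundary conditions where atoms meet in the excited state. We prove that, as $Z\to\infty$ along any ray in the upper half-plane, $\chi$ differs from its average for atoms at rest by $o(Z^{-4/3})$. This is smaller than the contact term. The same holds for the photon propagator when $g$ grows in proportion to $Z$.

An exact asymptotic sum rule follows. Out of the total oscillator strength $N_f$, the part lying more than $\omega$ to the blue ($+$) or red ($-$) of the line is

$$
S_\pm(\omega)\sim\frac{I_\pm}{2\pi}\,C_f\left(\frac{C_3}{\omega}\right)^{1/3},\qquad\omega\to\infty. \tag{8}
$$

On the red side this strength is distributed over molecular lines. Equation (8) fixes their total in absolute terms, with no model of the molecular orbitals.

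We now compare with the published data. For $10^5$ atoms per spin state, the parameters of Ref. [1] give $\Omega/2\pi\simeq107$ MHz and $\zeta\simeq0.9$ (see Methods). By equation (8), about a tenth of the oscillator strength then lies beyond $\pm\Omega$. Table 1 lists the consequences for the upper dressed state.

| | Independent atoms | Equations (6) and (7) |
|---|---|---|
| $\omega_+/2\pi$ | 113.8 MHz | 109.1 MHz |
| $\gamma_+/2\pi$ | 3.3 MHz | 7.9 MHz |
| $g_{\rm eff}/g$ | 1 | 0.954 |

**Table 1. Upper dressed state for the parameters of Ref. [1].** Values are for one cavity mode, at leading order in $\zeta$. The effective coupling is defined by $\omega_+^2=g_{\rm eff}^2N_f+\Delta^2/4$.

Equation (6) also explains why such a shift can hide behind a good $\sqrt N$ fit. In a fixed harmonic trap at fixed $T/T_F$, one has $k_F\propto N^{1/6}$ and $r_\Omega\propto N^{-1/6}$, so $\zeta$ does not depend on $N$. The correlations then act as an almost constant reduction of the coupling:

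$$
\frac{g_{\rm eff}}{g}=1-\frac{\zeta}{24\sqrt3}\Big(3I_s+I_d\frac{\Omega}{\omega_0}\Big)\simeq1-0.05\,\zeta. \tag{9}
$$

Roux *et al.* measured $g_{\rm eff}/2\pi=0.370$ MHz, against $0.398$ MHz in their multimode model, and ascribed the $7\%$ deficit to an overestimate of the transverse modes. Equation (9) has the same sign and about two thirds of the size. Separating the two effects would require solving equations (2) and (3) with all modes, which we have not done. The linewidth offers an independent test.

These results have definite limits. They are theoretical and asymptotic. At the experimental value $\varepsilon\simeq0.3$, the condition $\delta\le1$ is not met, so Table 1 is a leading-order estimate without a certified error. The line shapes are proved for atoms at rest, and motion is controlled only at a resolution proportional to the detuning. In particular, equation (7) does not resolve the discrete molecular lines near the lower dressed state. The model also omits retardation in $v$ and the other Zeeman levels. The corresponding small parameters in Ref. [1] are $(kr_\Omega)^2\simeq0.12$ and $107\,\text{MHz}/1.56\,\text{GHz}\simeq0.07$.

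The vacuum Rabi spectrum thus carries thermodynamic information about the gas. Its width gives access to the contact with no calibration of a molecular line, and it can be followed across the superfluid transition or the BEC-BCS crossover. Equation (7) also predicts a limit for experiments that require sharp dressed states. As atoms are added to a given trap, $\omega_+/\gamma_+$ saturates near $6/I_+\zeta\simeq20/\zeta$, whereas it grows as $\sqrt N$ for independent atoms.

## Methods

### Assumptions on the state of the gas

Let $n_{\sigma\sigma'}(\mathbf R,\mathbf r)$ be the density of pairs with centre $\mathbf R$ and separation $\mathbf r$. We assume that the following hold with one constant $K_0$, for all $r,\rho\le1/k_F$.

**(i)** The contact satisfies $C=\int\mathcal C\le K_0Nk_F$, and

$$
\int d^3R\left(\Big|n_{\uparrow\downarrow}-\frac{\mathcal C(\mathbf R)}{16\pi^2r^2}\Big|+n_{\uparrow\uparrow}+n_{\downarrow\downarrow}\right)\le\frac{K_0Nk_F^2}{r}.
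$$

**(ii)** The number $T$ of triples of diameter at most $2\rho$ satisfies $\langle T\rangle\le K_0N(k_F\rho)^4$.

**(iii)** Sums of a bounded function $\phi$ over atoms, or over pairs closer than $1/k_F$, satisfy $\operatorname{Var}\sum\phi\le K_0\langle\sum|\phi|^2\rangle$.

Condition (i) is Tan's law [6], with room for the correction from a finite scattering length. Condition (ii) is weaker than the known short-distance law of the zero-range gas, $\langle T\rangle\propto\rho^{5.545\ldots}$ [12]. Condition (iii) bounds fluctuations by a multiple of shot noise. We take these as hypotheses and do not derive their uniformity in $N$.

The mode functions are real, with $|f_\nu|\le1$, $|\nabla f_\nu|\le K_0k_F$ and bounded second derivatives. The symbol $\lesssim$ hides constants that depend only on $K_0$, unless stated otherwise.

### Two-atom response

Let $D$ be the $2\times2$ resolvent of an isolated pair, minus its value at $v=0$. For opposite spins, the entries of $D$ sum to

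$$
\varphi=\frac{2(z+v)}{s^2-v^2}-\frac{2z}{s^2}
=\Big(\frac zs+1\Big)\Big(\frac1{s-v}-\frac1s\Big)+\Big(\frac zs-1\Big)\Big(\frac1{s+v}-\frac1s\Big).
$$

We define $F=\frac1{4\pi}\int_0^\infty dr\,\overline\varphi$, where the bar is the average over directions.

Along one direction, $v=c/r^3$. We use $\int_0^\infty dr/(1+r^3/a^3)=2\pi a/3\sqrt3$ and continue analytically in $s$. This gives

$$
\int_0^\infty dr\Big(\frac1{s-v}-\frac1s\Big)=-\frac{2\pi}{3\sqrt3}\,\frac{|c|^{1/3}}{s^{4/3}}\times
\begin{cases}e^{i\pi/3},&c>0,\\ 1,&c<0.\end{cases}
$$

The averages of $|c/C_3|^{1/3}$ restricted to the repulsive and attractive directions are

$$
I_+=\int_{1/\sqrt3}^1\Big(\frac{3t^2-1}2\Big)^{1/3}dt=\tfrac14\,{}_2F_1\big(\tfrac12,1;\tfrac73;\tfrac23\big),
$$

$$
I_-=\int_0^{1/\sqrt3}\Big(\frac{1-3t^2}2\Big)^{1/3}dt=\frac{B(\frac12,\frac43)}{2^{4/3}\sqrt3}.
$$

The term with $s+v$ exchanges $I_+$ and $I_-$. Adding the two terms, with $1+e^{i\pi/3}=\sqrt3e^{i\pi/6}$ and $1-e^{i\pi/3}=e^{-i\pi/3}$, yields equation (4).

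We also need three bounds, valid for every direction and every spin combination:

$$
\int_0^\infty\|D\|\,dr\lesssim\frac{\Lambda r_Z}{Z},\qquad
\int_0^\infty\|D\|^2dr\lesssim\frac{r_Z}{Zy},\qquad
\int_\rho^\infty\|D\|\,dr\lesssim\frac{r_Z^3}{Z\rho^2}, \tag{10}
$$

the last for $\rho^3\ge4r_Z^3$.

Where $|v|\le Z/4$, the inequality $|z-\omega_\sigma|\ge Z/2$ and the resolvent identity give $\|D\|\le8|v|/Z^2$. This proves the third bound, and the first two on this region.

Where $|v|>Z/4$, we have $r<2r_Z$. The pair eigenvalues $\lambda_\pm$ equal $\pm\sqrt{v^2+\Delta^2/4}$ or $\omega_\sigma\pm v$. They are monotonic in $r$, with $|d\lambda_\pm/dr|\gtrsim Z/r_Z$. Moreover,

$$
\|D\|\le\frac2Z+\sum_\pm\frac1{|z-\lambda_\pm|}.
$$

Where $|\lambda_\pm-\operatorname{Re}z|\le Z$, we change variable to $\lambda_\pm$. The integrals of $|z-\lambda|^{-1}$ and $|z-\lambda|^{-2}$ are then at most $2\operatorname{arsinh}(Z/y)$ and $\pi/y$. Elsewhere $|z-\lambda_\pm|^{-1}\le1/Z$. This completes the proof of (10).

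### Reduction of the many-atom problem to pairs

Let $H$ be self-adjoint and $G=(z-H)^{-1}$, so that $\|G\|\le1/y$. For trial vectors $u'$ and $\tilde u$, define the residuals $\xi'=b'-(z-H)u'$ and $\tilde\xi=b-(z^*-H)\tilde u$. Substituting $Gb'=u'+G\xi'$ and $G^\dagger b=\tilde u+G^\dagger\tilde\xi$ gives the identity

$$
\langle b|G|b'\rangle=\langle b|u'\rangle+\langle\tilde u|\xi'\rangle+\langle\tilde\xi|G|\xi'\rangle. \tag{11}
$$

We apply it to $H=A$, $b=b_\nu$ and $b'=b_\mu$ in a fixed configuration.

Link two atoms if their distance is at most

$$
\rho=\varepsilon^{4/7}/k_F=\varepsilon^{-3/7}r_Z .
$$

For $N\ge2$, the condition $\delta\le1$ implies $k_F\rho\le1$ and $\rho^3\ge4r_Z^3$. Call an atom good if its connected cluster has one or two members, and bad otherwise. Every bad atom, and every link between bad atoms, belongs to a triple of diameter at most $2\rho$. There are therefore at most $3T$ of each.

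We first bound the coupling between clusters. Different clusters are more than $\rho$ apart. Packing balls of radius $\rho/2$ shows that at most $54(R/\rho)^3$ good atoms lie within a distance $R\ge\rho$ of any point. For any atom $i$, the $n$-th nearest good atom outside its cluster thus has $|A_{ij}|\le54C_3/n\rho^3$. Summing over these atoms gives

$$
\sum_j|A_{ij}|\le w\equiv\frac{54\,C_3(1+\ln N)}{\rho^3}\le54\,Z\varepsilon^{9/7}\Lambda\le54\,y\,\delta. \tag{12}
$$

Let $W$ be the part of $A$ that connects different clusters. By (12) and the Schur test, its restriction to good atoms has norm at most $w$.

On each good cluster, take $u'$ to be the exact response of that cluster alone to $b'$. On bad atoms, set $u'=0$. Define $\tilde u$ in the same way from $b$ and $z^*$. Then

$$
|u'_i|\le\frac{\sqrt2}{y},\qquad \|u'\|^2\lesssim Q\equiv\frac N{Z^2}+\sum_{\rm links}\|D\|^2,\qquad \xi'=b'_{\rm bad}+Wu'.
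$$

On a bad atom, equation (12) gives $|(Wu')_i|\le\sqrt2\,w/y\lesssim1$. Hence

$$
\|\xi'\|^2\lesssim T+w^2Q,
$$

and likewise for $\tilde\xi$. Since $\tilde u$ vanishes on bad atoms, we also have $|\langle\tilde u|\xi'\rangle|\lesssim wQ$.

Now introduce the additive quantity

$$
X=\sum_i\frac{b_ib_i'}{z-\omega_{\sigma_i}}+\sum_{{\rm links}\ ij}(b_i,b_j)\,D\,(b_i',b_j')^T .
$$

It differs from $\langle b|u'\rangle$ only through bad atoms and their links, each of which contributes $\lesssim1/y$. Equation (11) and $w\lesssim y$ therefore give, in every configuration,

$$
|\chi_{\nu\mu}-X|\lesssim\frac Ty+wQ. \tag{13}
$$

We now average. By (i), the pair densities integrated over $\mathbf R$ are $\lesssim Nk_F/r^2$. The second bound in (10) then gives

$$
\Big\langle\sum_{\rm links}\|D\|^2\Big\rangle\lesssim\frac{N\varepsilon}{Zy},\qquad\text{so that}\qquad \langle Q\rangle\lesssim\frac{N}{Z^2h}.
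$$

By (ii), $\langle T\rangle\lesssim N\varepsilon^{16/7}$. Together with (12) and (13), this yields

$$
\langle|\chi_{\nu\mu}-X|\rangle\lesssim\frac{N\varepsilon}{Z}\,\delta .
$$

The mean of the first sum in $X$ is exactly the first term of equation (3). In the second sum we make three replacements:

1. The mode functions are evaluated at the centre of the pair.
2. The pair densities are replaced by Tan's law for opposite spins, and by zero for equal spins.
3. The radial integral is extended to infinity.

By (i) and (10), the first two each cost $\lesssim k_F\rho\,\Lambda\,N\varepsilon/Z$, and the third costs $\lesssim(r_Z/\rho)^2N\varepsilon/Z$. All three errors are $\lesssim\delta N\varepsilon/Z$. What remains is $F(z)\int\mathcal Cf_\nu f_\mu$.

Finally, (iii) gives $\operatorname{Var}X\lesssim\langle Q\rangle\lesssim N/Z^2h$. This supplies the second term in equation (5) and completes its proof. Without (iii), the same argument still gives

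$$
|\langle\mathcal R\rangle|\lesssim\frac{N\varepsilon}{Z}\,\delta. \tag{14}
$$

### Dressed states

Take $n_\uparrow=n_\downarrow$, $N_f\gtrsim N$, $C_f\gtrsim Nk_F$ and $\Omega\ge\Delta$. The transmitted amplitude is proportional to $1/L$, where equations (2) and (3) give

$$
L=z-\frac{\Omega^2z}{s^2}+\frac i2(\kappa-\Gamma)-g^2C_fF(z)-g^2\mathcal R .
$$

The first two terms together vanish at $z=\pm\omega_0$, where $s=\pm\Omega$ and their derivative is $1/P$. For $|z\mp\omega_0|\lesssim\varepsilon\Omega$, we obtain

$$
PL=\omega+i\eta\mp\omega_0+\frac i2\big[P\kappa+(1-P)\Gamma\big]-Pg^2C_fF(\pm\omega_0+i0)+O(\varepsilon^2\Omega)-Pg^2\mathcal R .
$$

We insert equation (4), using $s^{-4/3}=\Omega^{-4/3}e^{2\pi i/3}$ on the lower branch. The explicit terms become $\omega-\omega_\pm+i(\eta+\gamma_\pm/2)$, with $\omega_\pm$ and $\gamma_\pm$ given by (6) and (7).

Their modulus is $\gtrsim\varepsilon\Omega$, because of the contact term in $\gamma_\pm$. By (5) and Markov's inequality, $g^2\mathcal R/\varepsilon\Omega$ tends to zero in probability when $\delta\to0$ and $N\varepsilon^2h\to\infty$. At each frequency in this window, the ratio of the exact amplitude to the Lorentzian therefore tends to one in probability.

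These conditions allow $y$ to be much smaller than the predicted width. An example is $N\sim\varepsilon^{-3}$ and $y\sim\varepsilon^{8/7}\Omega$.

### Atomic motion

Fix $N$ and a stationary state $\Psi$ of energy $E$ that satisfies (i) and (ii). Away from the coincidences $r_{ij}=0$, it obeys $H_0\Psi=E\Psi$. Here $H_0=-\nabla^2/2m+V_t$, the gradient acts on all $3N$ coordinates, and $V_t\ge0$ is a smooth trap.

Let $\mathcal H$ be any self-adjoint operator that acts as $H_0-E+M$ on wavefunctions vanishing near the coincidences. We treat two cases together:

- $M=A$, and $b,b'$ are mode vectors.
- $M$ is the Hermitian atom-cavity matrix, with couplings and detunings $O(Z)$, and $b,b'$ are one-photon states.

We show that, at fixed $\arg z\in(0,\pi)$,

$$
\langle b\Psi|(z-\mathcal H)^{-1}|b'\Psi\rangle=\big\langle b^T(z-M)^{-1}b'\big\rangle+o(Z^{-4/3}). \tag{15}
$$

In this subsection $k_F=1$, and constants may depend on $N$, $\Psi$, $m$, $C_3$, the modes and $\arg z$.

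Let $\ell=\min r_{ij}$. By (i), the probability that $\ell<r$ is $\lesssim r$. Fix $0<\beta<1$ and set $r_0=\beta r_Z$. Let $\Theta$ be a product over all pairs of smooth cutoffs, each equal to $0$ for $r_{ij}\le r_0$ and to $1$ for $r_{ij}\ge2r_0$. Our trial vector is $u\Psi$, with

$$
u=\Theta\,(z-M)^{-1}b'.
$$

It has the required exchange symmetry, and $|u|\lesssim1/Z$ uniformly in $\beta$. Its residual is

$$
\xi'=(1-\Theta)\,b'\Psi-q,\qquad q=\frac{\Psi\nabla^2u+2\nabla u\cdot\nabla\Psi}{2m}.
$$

The first and second derivatives of $M$ are $\lesssim Z(1+r_Z^3/\ell^4)$ and $\lesssim Z(1+r_Z^3/\ell^5)$. Differentiating the resolvent and the cutoff on $\ell\ge r_0$ gives, with constants depending on $\beta$,

$$
|\nabla u|\lesssim\frac1Z\Big(1+\frac{r_Z^3}{\ell^4}\Big),\qquad |\nabla^2u|\lesssim\frac1Z\Big(1+\frac{r_Z^3}{\ell^5}\Big).
$$

To control $\nabla\Psi$, multiply $H_0\Psi=E\Psi$ by $\phi^2\Psi^*$, where $\phi$ is a bounded Lipschitz function vanishing near the coincidences. Integration by parts and the Cauchy-Schwarz inequality give

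$$
\int\phi^2|\nabla\Psi|^2\le\int\big(4|\nabla\phi|^2+4m|E|\,\phi^2\big)|\Psi|^2 .
$$

Choosing $\phi$ as a function of $\ell$ shows that $\int|\nabla\Psi|^2\lesssim1/r$ on each shell $r<\ell<2r$ with $r\le1$. The same integral over $\ell>1$ is bounded. Summing over the shells $r=2^nr_0\le1$, we find

$$
\|q\|^2\lesssim\frac1{Z^2}\left[1+\sum_r\Big(\frac1r+\frac{r_Z^6}{r^9}\Big)\right]=O_\beta\big(Z^{-2}r_Z^{-3}\big)=O_\beta(Z^{-1}).
$$

The factor $1-\Theta$ is supported on a set of probability $\lesssim\beta r_Z$. We build the second trial vector in the same way from $b$ and $z^*$, and apply (11) with $H=\mathcal H$. Its three terms are as follows:

- The first equals the average in (15), up to $O(\beta r_Z/Z)$.
- The second is $O(\beta r_Z/Z)+O_\beta(Z^{-3/2})$.
- The third is $O(\beta r_Z/Z)+O_\beta(Z^{-2})$.

Since $r_Z/Z\propto Z^{-4/3}$, letting $Z\to\infty$ and then $\beta\to0$ proves (15).

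### Oscillator strength in the wings

Take $M=A$ and $b=b'$, and let $S$ be the spectral measure of $\mathcal H$ in the state $b\Psi$. Its total mass is $N_f$. At fixed $N$ and $\arg z$, $\delta$ tends to zero as $Z\to\infty$. Equations (14) and (15) therefore give

$$
\chi(z)\equiv\int\frac{dS(x)}{z-x}=\frac{N_f}z+C_fF_0(z)+o(Z^{-4/3}),
$$

where

$$
F_0(z)=-\frac{C_3^{1/3}\big(I_-+e^{i\pi/3}I_+\big)}{3\sqrt3\,z^{4/3}}
$$

is equation (4) at $\Delta=0$. Define the rescaled measure $S_t(B)=t^{1/3}S(tB)$. Then

$$
\Phi_t(z)\equiv-t^{4/3}z^2\Big[\chi(tz)-\frac{N_f}{tz}\Big]=\int\Big(\frac{x^2}{x-z}-x\Big)dS_t(x).
$$

This is a Herglotz function with measure $x^2dS_t$. It converges pointwise to $-z^2C_fF_0(z)$ as $t\to\infty$.

Pointwise convergence of Herglotz functions implies convergence of their measures on bounded intervals whose endpoints carry no limiting mass [13]. On intervals away from zero, $S_t$ therefore tends to the density

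$$
-\frac{C_f}\pi\operatorname{Im}F_0(x+i0)=\frac{I_\pm}{6\pi}\,C_f\,C_3^{1/3}\,|x|^{-4/3},\qquad \pm x>0 .
$$

Applying this to the intervals $\pm(1,2]$ with $t=2^n\omega$, and summing over $n\ge0$, proves equation (8).

### Experimental parameters

We take from Ref. [1] the values $(g,\kappa,\Gamma,\Delta)=2\pi\times(0.339,\,0.077,\,5.872,\,76.3)$ MHz, the Fermi energy $2\pi\times53$ kHz, and $N=2\times10^5$. The wavelength is $671$ nm, so $k_F/k\simeq0.85$.

The cloud is small compared with the mode waist and long compared with the wavelength. Hence $N_f\simeq N/2$ and $C_f\simeq C/2$. This gives $P=0.444$, $kr_\Omega=0.345$ and $k_Fr_\Omega=0.29$. With the measured low-temperature contact of the trapped unitary gas, $C/Nk_F\simeq3.06$ [14], we obtain $\zeta\simeq0.9$. All quoted predictions are direct evaluations of the formulas above.

## References

1. K. Roux, H. Konishi, V. Helson and J.-P. Brantut, Strongly correlated Fermions strongly coupled to light, *Nat. Commun.* **11**, 2974 (2020); arXiv:1911.11151.
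2. H. Konishi, K. Roux, V. Helson and J.-P. Brantut, Universal pair-polaritons in a strongly interacting Fermi gas, *Nature* **596**, 509 (2021).
3. T. Zwettler *et al.*, Cavity-mediated charge and pair-density waves in a unitary Fermi gas, arXiv:2503.05420.
4. Z. Kurucz, J. H. Wesenberg and K. Mølmer, Spectroscopic properties of inhomogeneously broadened spin ensembles in a cavity, *Phys. Rev. A* **83**, 053852 (2011).
5. I. Diniz *et al.*, Strongly coupling a cavity to inhomogeneous ensembles of emitters, *Phys. Rev. A* **84**, 063810 (2011).
6. S. Tan, Energetics of a strongly correlated Fermi gas, *Ann. Phys.* **323**, 2952 (2008).
7. S. Sharma, F. Mivehvar, H. Ritsch and T. Wasak, Cavity-induced intertwining of density and pairing order in a degenerate Fermi gas, arXiv:2609.18800.
8. O. Morice, Y. Castin and J. Dalibard, Refractive index of a dilute Bose gas, *Phys. Rev. A* **51**, 3896 (1995).
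9. J. Ruostekoski, Optical response of superfluid state in dilute atomic Fermi-Dirac gases, *Phys. Rev. A* **60**, R1775 (1999).
10. K. Burnett, P. S. Julienne and K.-A. Suominen, *Phys. Rev. Lett.* **77**, 1416 (1996); P. S. Julienne, Cold binary atomic collisions in a light field, *J. Res. Natl. Inst. Stand. Technol.* **101**, 487 (1996).
11. F. Andreoli, M. J. Gullans, A. A. High, A. Browaeys and D. E. Chang, Maximum refractive index of an atomic medium, *Phys. Rev. X* **11**, 011026 (2021).
12. F. Werner and X. Leyronas, Three-body contact for fermions. I. General relations, arXiv:2211.09765.
13. W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974).
14. S. Hoinka *et al.*, Precise determination of the structure factor and contact in a unitary Fermi gas, *Phys. Rev. Lett.* **110**, 055305 (2013).
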